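\documentclass[11pt]{article}
\usepackage[left=2.7cm,right=2.7cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\tbe}{\tilde{\boldsymbol{\eta}}}
\newcommand{\D}{\mathrm{D}}
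\renewcommand{\d}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tE}{\widetilde{\E}}
\newcommand{\df}[1]{\llbracket #1 \rrbracket}
\newcommand{\var}[1]{#1\textup{-var}}

\begin{document}

\title{Robust Filtering for Jump-Diffusions via Linear Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Allan, Pieper and Teichmann that the filter of a multidimensional correlated jump-diffusion is a continuous function of the rough path lift of the observed noise. Once the martingale part is subtracted from the solution of the underlying rough SDE, a single remainder obeys a linear inequality, and no fixed point argument is needed. Existence, Skorokhod continuity and consistency with the classical filter then follow from approximation by step paths. We also correct one hypothesis. Under the regularity originally imposed on the likelihood coefficients, the filter is locally H\"older but in general not locally Lipschitz; we identify, up to an endpoint, the regularity which makes it Lipschitz.
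\end{abstract}

\noindent
Keywords: robust filtering, jump-diffusions, c\`adl\`ag rough paths, rough stochastic differential equations.

\noindent
MSC 2020 classification: 60L20, 60G35.

\tableofcontents

\section{Introduction}

The filter of a signal $X$ is its conditional law given the past of an observation $Y$. As a function of the observed path it is defined only up to a null set, and the paths which one can actually record may all lie in that null set. Clark \cite{Clark} therefore asked for a \emph{robust} version of the filter, depending continuously on the data. For diffusions with independent noises there is one in the uniform topology; see \cite[Ch.~5]{BC}.

For correlated multidimensional noise the uniform topology is too weak. Crisan, Diehl, Friz and Oberhauser \cite{CDFO} showed that robustness is restored by lifting the observation to a rough path in the sense of Lyons \cite{Lyons}; see also \cite{DOR}. The conditioned signal then solves an equation with both a rough and a stochastic driver. Friz, Hocquet and L\^e \cite{FHL} built an intrinsic theory of these \emph{rough SDEs}, which is applied to the filtering of diffusions in \cite{BFLZ}.

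Robustness for general correlated jump-diffusions is due to Allan, Pieper and Teichmann \cite[Theorem~5.14 and Proposition~5.18]{APT}. Their proof starts from the fixed point theory of c\`adl\`ag rough SDEs in \cite{AP}, which rests on a stochastic sewing lemma for several discontinuous controls, and extends it to random measures. It adds a John--Nirenberg theory for processes whose mean oscillation has finite $p$-variation. A second fixed point argument, on a space of randomised controlled paths, identifies the result with the classical filter. Srinivasan, Gupta and Honnappa \cite{SGH} have since used Stratonovich and Marcus flows to obtain robustness with respect to geometric lifts. Dause, Friz and Pieper \cite{DFP} construct solutions of rough SDEs by a fixed point argument on martingales, with the estimates of \cite{AP} as input.

In this paper we prove the theorem of \cite{APT} directly from It\^o calculus, using no result on rough SDEs or rough integrals. Let $Z$ solve a rough SDE with martingale part $M$, rough coefficient $f$ and driver $\be$. We follow the one remainder
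\[
R_{s,t} = (Z_t - Z_s) - (M_t - M_s) - f(Z_s)(\eta_t - \eta_s).
\]
The Taylor remainder of $f(Z_t) - f(Z_s)$ is quadratic in the last two terms, which are known to be small, but only \emph{linear} in $R_{s,t}$. The a priori bound is therefore a linear inequality, which closes by absorption, and so is the stability estimate. We prove both for Riemann sums, uniformly in the partition. Exponential moments then need only a few lines in discrete time, and everything else reduces to step paths, for which the rough SDE is an It\^o equation with finitely many prescribed jumps. In particular, measurability in the rough path requires no separate argument.

One hypothesis has to be corrected. In \cite[Theorem~5.14]{APT} local Lipschitz continuity is asserted when the coefficients $h$ and $\kappa$ of the likelihood have only a Lipschitz first derivative. This is false for every $p \in [2,3)$, as we show in Appendix~\ref{app}. Under the hypotheses as printed, Theorem~\ref{thm:main} gives all the other assertions, with local H\"older continuity of every order below $3-p$ in place of Lipschitz continuity. It gives Lipschitz continuity as soon as $\D^2 h$ and $\D^2 \kappa$ are H\"older of some order $\beta > p-2$. For $p > 2$ neither threshold can be improved. For comparison, the Lipschitz estimate for diffusions in \cite{BFLZ} assumes $\beta = 1$. We do not discuss the other results of \cite{APT}, such as those on model uncertainty.

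Several ideas are borrowed. Lemma~\ref{lem:sew} is a form of L\^e's stochastic sewing lemma \cite{Le}, in the norms of \cite{FHL}, proved by a variant of Young's deletion of points (compare \cite{Yaskov}). Viewing a process as a martingale plus a controlled path goes back to \cite{FZK}; see also \cite{FHL,LT,DFP}. For deterministic equations, linear a priori estimates of the present kind appear in \cite{CGZ}, following Davie \cite{Davie}. Exponential moments of rough stochastic integrals were obtained from the John--Nirenberg inequality in \cite{FHL,LeJN}, and we use its classical stopping time proof \cite{Garsia}. Step paths are used for Skorokhod continuity in \cite[Proposition~2.6]{APT}, and to identify solutions in \cite{DFP}; another approach to consistency is given in \cite{FLZ}. The final passage from the rough SDE to the filter follows \cite{APT}.

Section~\ref{sec:prelim} fixes the setting and proves the sewing estimate. The linear estimates and exponential moments are in Section~\ref{sec:linear}, and step paths are treated in Section~\ref{sec:step}. Section~\ref{sec:filter} contains the robustness theorem and its consistency with the classical filter.

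\section{Preliminaries}\label{sec:prelim}

\subsection{Frequently used notation}

Fix $T > 0$ and $p \in [2,3)$. We write $\delta X_{s,t} = X_t - X_s$, and
$\|F\|_{\var{q},[s,t]}^q = \sup_{\cP} \sum_{[u,v] \in \cP} |F_{u,v}|^q$,
where $\cP$ runs over the partitions of $[s,t]$. The interval is omitted when it is $[0,T]$. The space $\sV^p$ of \emph{c\`adl\`ag rough paths} \cite{FZ} consists of pairs $\be = (\eta,\A)$, c\`adl\`ag in each time variable, which satisfy Chen's relation $\A_{s,t} = \A_{s,u} + \A_{u,t} + \delta\eta_{s,u} \otimes \delta\eta_{u,t}$ and
\[
\|\be\|_{\var{p}} := \big(\|\delta\eta\|_{\var{p}}^p + \|\A\|_{\var{p/2}}^p\big)^{1/p} < \infty.
\]
The distance between two rough paths is $\|\be - \tbe\|_{\var{p}}$.

A \emph{control} is a finite, non-negative, superadditive function $w(s,t)$. When $w$ is understood we set $\omega_{s,t} = w(s,t)^{1/p}$, and drop the subscripts if they are clear. For a rough path, or a multiple of a difference of rough paths,
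\[
w_{\be}(s,t) := \|\delta\eta\|_{\var{p},[s,t]}^p + \|\A\|_{\var{p/2},[s,t]}^{p/2}
\]
is a control with $w_{\be}(s,s+) = 0$. Indeed, in a variation sum over $[s,t]$ the first term is small by right-continuity. The rest is at most $\sup_{u > s} w_{\be}(u,t)$, which tends to zero as $t \searrow s$ by finiteness and superadditivity.

Let $w$ be a control with $w(s,s+) = 0$ for all $s$, and let $\rho > 0$. Put $t_0 = 0$ and $t_{i+1} = \sup\{t \leq T : w(t_i,t) \leq \rho^p\}$. Since $w(t_i,t_{i+2}) > \rho^p$ whenever $t_{i+1} < T$, this divides $[0,T]$ into at most $1 + 2\rho^{-p} w(0,T)$ intervals, which we call \emph{$\rho$-blocks}. On a block $[a,b]$ we have $\omega_{s,t} \leq \rho$ for $a \leq s \leq t < b$. There may be a large jump at $b$.

As in \cite{APT}, $C^n_b$ is the class of functions whose derivatives of orders $0,\ldots,n-1$ are bounded and Lipschitz. For $\beta \in (0,1]$, $C^{2+\beta}_b$ consists of the functions in $C^2_b$ with a $\beta$-H\"older second derivative; for $\beta = 0$ it is $C^2_b$ itself. Inserting $\psi(\tilde z + y)$ shows that
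\begin{equation}\label{eq:four}
|\psi(z+y) - \psi(z) - \psi(\tilde z + \tilde y) + \psi(\tilde z)| \lesssim |y - \tilde y| + |z - \tilde z|\,|y|^\beta
\end{equation}
if $\psi$ is Lipschitz and, when $\beta > 0$, has a $\beta$-H\"older derivative. For $\varphi \in C^{2+\beta}_b$, the Taylor remainder
\[
\Gamma(z,y) := \varphi(z+y) - \varphi(z) - \D\varphi(z) y = \int_0^1 \big(\D\varphi(z + \theta y) - \D\varphi(z)\big) y \dd\theta
\]
therefore satisfies
\begin{equation}\label{eq:taylor}
|\Gamma(z,y)| \lesssim |y| \wedge |y|^2, \qquad
|\Gamma(z,y) - \Gamma(\tilde z,\tilde y)| \lesssim |z - \tilde z|\,|y|^{1+\beta} + |y - \tilde y|\,(|y| + |\tilde y|).
\end{equation}

We work on a filtered probability space satisfying the usual conditions, and write $\E_s = \E[\,\cdot \mid \cF_s]$. For $r \in \{2,\infty\}$ let $\|\xi\|_{r,s} = \|\E_s[|\xi|^2]^{1/2}\|_{L^r}$. This is non-decreasing in $s$, and $\|\xi\|_{2,s} = \|\xi\|_{L^2}$. If $\zeta$ is $\cF_s$-measurable, then
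\begin{equation}\label{eq:product}
\|\zeta \xi\|_{L^2} \leq \|\zeta\|_{L^2} \|\xi\|_{\infty,s}.
\end{equation}

\subsection{Rough SDEs with random measures}

Let $B$ be a Brownian motion, $\tN$ a compensated Poisson random measure with intensity $\nu(\d u) \dd t$, and $Z_0 \in L^2(\cF_0)$. For $\be \in \sV^p$ we study $V = V^{\be} = (Z,I)$, where $I$ is scalar and
\begin{equation}\label{eq:rsde}
\begin{split}
Z_t &= Z_0 + \int_0^t \mu(Z_r) \dd r + M_t + \int_0^t f(Z_r) \dd\be_r,\\
M_t &= \int_0^t \sigma(Z_r) \dd B_r + \int_0^t \!\! \int j(r,Z_{r-},u) \, \tN(\d r,\d u),\\
I_t &= \int_0^t c(r,Z_r) \dd r + \int_0^t H(Z_r) \dd\be_r.
\end{split}
\end{equation}

\begin{assumption}\label{ass:rsde}
We have $\mu, \sigma \in C^1_b$, $f \in C^3_b$, and $H \in C^{2+\beta}_b$ for some $\beta \in [0,1]$. The functions $j$ and $c$ are measurable, and there is an integrable $\ell \colon [0,T] \to [1,\infty)$ such that
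\begin{gather*}
\|j(r,z,\cdot)\|_{L^2(\nu)}^2 + |c(r,z)| \leq \ell(r),\\
\|j(r,z,\cdot) - j(r,\tilde z,\cdot)\|_{L^2(\nu)}^2 \leq \ell(r) |z - \tilde z|^2, \qquad |c(r,z) - c(r,\tilde z)| \leq \ell(r) |z - \tilde z|.
\end{gather*}
\end{assumption}

This assumption is in force until the end of Section~\ref{sec:step}. For $\varphi \in C^2_b$, put $\varphi' = (\D\varphi) f$ and
\[
\Xi^\varphi_{s,t} = \varphi(Z_s) \delta\eta_{s,t} + \varphi'(Z_s) \A_{s,t}, \qquad S^\varphi_{\cP} = \sum_{[u,v] \in \cP} \Xi^\varphi_{u,v}.
\]
The integral $\int_s^t \varphi(Z) \dd\be$ is the limit in probability of $S^\varphi_{\cP}$ as the mesh $|\cP|$ of the partition $\cP$ of $[s,t]$ tends to zero. We set
\[
R_{s,t} = \delta Z_{s,t} - \delta M_{s,t} - f(Z_s) \delta\eta_{s,t}.
\]

\begin{definition}\label{def:sol}
An adapted c\`adl\`ag process $Z$ is a \emph{solution} if the rough integrals of $f(Z)$ and $H(Z)$ exist on every interval, \eqref{eq:rsde} holds, and there is a control $w_0$ such that
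\[
\|\delta Z_{s,t}\|_{\infty,s} \leq w_0(s,t)^{1/p}, \qquad \|\E_s R_{s,t}\|_{L^\infty} \leq w_0(s,t)^{2/p}.
\]
\end{definition}

Since $\E_s \delta M_{s,t} = 0$, the last condition says that $(Z,f(Z))$ is a stochastic controlled path. A solution in the sense of \cite{AP,APT} is thus a solution in this sense, and by the uniqueness proved below we are studying the same process. A solution for the exponent $p$ is also one for every $p' \in (p,3)$.

\subsection{An estimate for Riemann sums}

\begin{lemma}\label{lem:sew}
Let $r \in \{2,\infty\}$ and $q \in (p,3]$, and let $w$ be a control. Let $\Xi_{s,t}$ be bounded and $\cF_t$-measurable, and put $D_{s,u,t} = \Xi_{s,u} + \Xi_{u,t} - \Xi_{s,t}$. Suppose that
\[
\|D_{s,u,t}\|_{r,s} \leq C_1 \omega_{s,t}^2, \qquad \|\E_s D_{s,u,t}\|_{L^r} \leq C_2 \omega_{s,t}^q
\]
for $a \leq s < u < t \leq b$. Then, for every partition $\cP$ of $[a,b]$,
\[
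\Big\| \sum_{[u,v] \in \cP} \Xi_{u,v} - \Xi_{a,b} \Big\|_{r,a} \lesssim C_1 \omega_{a,b}^2 + C_2 \omega_{a,b}^q,
\]
with a constant depending only on $p$ and $q$. The same bound holds for any limit in probability of such sums.
\end{lemma}

\begin{proof}
Suppose that $\cP$ has $n \geq 2$ intervals, and form $\lfloor n/2 \rfloor \geq n/3$ disjoint pairs of adjacent intervals. By superadditivity, at least half of the pairs span an interval $[s,t]$ with $w(s,t) \leq 6 w(a,b)/n$. Delete the inner point $u$ of each of these. At most $5n/6$ intervals remain, and the Riemann sum changes by
\[
\sum D_{s,u,t} = \sum (D_{s,u,t} - \E_s D_{s,u,t}) + \sum \E_s D_{s,u,t}.
\]
The terms of the first sum on the right are orthogonal given $\cF_a$. The change therefore has norm
\[
\lesssim n^{\frac12 - \frac2p} C_1 \omega_{a,b}^2 + n^{1 - \frac qp} C_2 \omega_{a,b}^q.
\]
Repeat until one interval is left. Both powers of $n$ are negative and $n$ decreases geometrically, so these bounds have a bounded sum. The last claim is the conditional Fatou lemma.
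\end{proof}

\section{Linear estimates for rough SDEs}\label{sec:linear}

From now on all rough paths satisfy $\|\be\|_{\var{p}} \leq L$. Implicit constants may depend on $L$, $T$, the exponents, the coefficients and $\varphi$, but not on $Z_0$. We use controls with
\[
w(s,t) \geq w_{\be}(s,t) + \int_s^t \ell(r) \dd r \qquad \text{and} \qquad w(0,T) \lesssim 1.
\]
Then $\omega \lesssim 1$, $|\delta\eta| \leq \omega$, $|\A| \leq \omega^2$ and $\int_s^t \ell \lesssim \omega^2$, and It\^o's isometry gives $\|\delta M_{s,t}\|_{\infty,s} \lesssim \omega$.

Three identities will be used. By Chen's relation, the defect $D^\varphi$ of $\Xi^\varphi$ is
\begin{equation}\label{eq:D}
D^\varphi_{s,u,t} = Q_{s,u} \delta\eta_{u,t} + \delta\varphi'(Z)_{s,u} \A_{u,t},
\end{equation}
where
\begin{equation}\label{eq:Q}
Q_{s,u} := \delta\varphi(Z)_{s,u} - \varphi'(Z_s) \delta\eta_{s,u} = \Gamma(Z_s,\delta Z_{s,u}) + \D\varphi(Z_s)(\delta M_{s,u} + R_{s,u}).
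\end{equation}
The equation for $Z$ reads
\begin{equation}\label{eq:R}
R_{s,t} = \int_s^t \mu(Z_r) \dd r + f'(Z_s) \A_{s,t} + \bigg( \int_s^t f(Z) \dd\be - \Xi^f_{s,t} \bigg).
\end{equation}

\subsection{The a priori bound}

\begin{proposition}\label{prop:apriori}
Let $Z$ be a solution, $\varphi \in C^2_b$ and $w = w_{\be} + \int \ell$. For $s < t$ and every partition $\cP$ of $[s,t]$,
\[
\|R_{s,t}\|_{\infty,s} + \|\E_s Q_{s,t}\|_{L^\infty} \lesssim \omega_{s,t}^2, \qquad
\|\delta V_{s,t}\|_{\infty,s} + \|Q_{s,t}\|_{\infty,s} + \|S^\varphi_{\cP}\|_{\infty,s} \lesssim \omega_{s,t}.
\]
\end{proposition}

\begin{proof}
\emph{Finiteness.} Take $w_0 \geq w$ in Definition~\ref{def:sol}. By \eqref{eq:taylor} and \eqref{eq:Q}, $Q$ and $\delta\varphi'(Z)$ are $O(w_0^{1/p})$ in $\|\cdot\|_{\infty,s}$, and $\E_s Q = O(w_0^{2/p})$. Lemma~\ref{lem:sew} with \eqref{eq:D} and \eqref{eq:R} gives $\|R_{s,t}\|_{\infty,s} = O(w_0(s,t)^{2/p})$, with a constant which may depend on $w_0$. Let $\theta > 0$ satisfy $\theta w_0(0,T) \leq 1$, and let $\omega$ refer for now to the control $w + \theta w_0$. Then
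\[
K(a,b) := \sup_{a \leq s < u < b} \|R_{s,u}\|_{\infty,s} / \omega_{s,u}^2 < \infty.
\]

\emph{The linear inequality.} Fix $a < b$ and write $K = K(a,b)$. For $a \leq s < u < b$,
\[
\|Q_{s,u}\|_{\infty,s} + \|\delta\varphi'(Z)_{s,u}\|_{\infty,s} \lesssim \omega + \|\delta Z_{s,u}\|_{\infty,s} \lesssim \omega + K\omega^2.
\]
Since $|y+y'| \wedge |y+y'|^2 \leq 4|y|^2 + 2|y'|$, the first bound in \eqref{eq:taylor} gives the key estimate
\[
|\Gamma(Z_s,\delta Z_{s,u})| \lesssim |\delta M_{s,u} + f(Z_s) \delta\eta_{s,u}|^2 + |R_{s,u}|.
\]
Hence $|\E_s Q_{s,u}| \lesssim (1+K)\omega^2$. The defect \eqref{eq:D} involves $Z$ only at the times $s$ and $u$, so Lemma~\ref{lem:sew} applies on the closed interval $[a,b]$, with $r = \infty$, $q = 3$, $C_1 \lesssim 1 + K\omega_{a,b}$ and $C_2 \lesssim 1 + K$. It bounds $S^\varphi_{\cP} - \Xi^\varphi_{a,b}$ by a multiple of $(1 + K\omega_{a,b})\omega_{a,b}^2$. Taking $\varphi = f$ in \eqref{eq:R}, we obtain
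\begin{equation}\label{eq:linear}
\|R_{a,b}\|_{\infty,a} \leq C \big(1 + K(a,b)\,\omega_{a,b}\big) \omega_{a,b}^2 \qquad \text{for all } a < b,
\end{equation}
where $C \geq 1$ does not depend on $\theta$ or $w_0$.

\emph{Absorption.} Let $\rho = 1/(4C)$ and $\theta w_0(0,T) \leq \rho^p$, and let $[a,b]$ be a $\rho$-block of $w$. On subintervals of $[a,b)$ we have $\omega \leq 2\rho$, so \eqref{eq:linear} gives $K(a,b) \leq C + K(a,b)/2$. Thus $K(a,b) \leq 2C$. Using \eqref{eq:linear} once more, $\|R_{s,t}\|_{\infty,s} \lesssim \omega_{s,t}^2$ on the closed block. The identity
\begin{equation}\label{eq:join}
R_{s,t} = R_{s,u} + R_{u,t} + \delta f(Z)_{s,u} \delta\eta_{u,t}
\end{equation}
extends this bound across the blocks, whose number is bounded. Now let $\theta \to 0$. The other bounds follow by repeating the second step with $K \lesssim 1$.
\end{proof}

\subsection{Stability}

We fix the exponent
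\begin{equation}\label{eq:alpha}
\alpha = 1 \quad \text{if } \beta > p-2, \qquad \text{any } \alpha \in (0,3-p) \quad \text{otherwise}.
\end{equation}
Given solutions driven by $\be$ and $\tbe$, with the same $Z_0$, we write $\df{\xi} = \xi - \tilde\xi$ for the difference of corresponding quantities.

\begin{proposition}\label{prop:stab}
Let $\|\be - \tbe\|_{\var{p}} \leq \epsilon$, where $0 < \epsilon \leq 2L$, and let $w = w_{\be} + w_{\tbe} + w_{(\be - \tbe)/\epsilon} + \int \ell$. For $s < t$ and every partition $\cP$ of $[s,t]$,
\[
\|\df{\delta Z_{s,t}}\|_{L^2} + \|\df{S^f_{\cP}}\|_{L^2} \lesssim \epsilon\,\omega_{s,t}, \qquad
\|\df{\delta I_{s,t}}\|_{L^2} + \|\df{S^H_{\cP}}\|_{L^2} \lesssim \epsilon^\alpha \omega_{s,t}.
\]
In particular, each rough path has at most one solution.
\end{proposition}

\begin{proof}
All norms in this proof are $L^2$ norms. We have $w(0,T) \lesssim 1$, $|\df{\delta\eta}| \leq \epsilon\omega$ and $|\df{\A}| \leq \epsilon\omega^2$. For $a < b$ put
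\[
A = A(a,b) := \epsilon + \sup_{a \leq s < b} \|\df{Z_s}\|, \qquad K = K(a,b) := \sup_{a \leq s < u < b} \|\df{R_{s,u}}\| / \omega_{s,u}^2,
\]
which are finite by Proposition~\ref{prop:apriori}.

\emph{The linear inequality.} Let $a \leq s < u < b$. It\^o's isometry gives $\|\df{\delta M_{s,u}}\| \lesssim A\omega$, and hence $\|\df{\delta Z_{s,u}}\| \lesssim A\omega + K\omega^2$. Let $\varphi \in C^{2+\beta'}_b$ with $\beta' \in [0,1]$. We apply \eqref{eq:four} to $\varphi$ with exponent $1$ and to $\varphi'$ with exponent $\beta'$. By \eqref{eq:product} and Proposition~\ref{prop:apriori},
\[
\|\df{Q_{s,u}}\| \lesssim A\omega + K\omega^2, \qquad \|\df{\delta\varphi'(Z)_{s,u}}\| \lesssim A\omega^{\beta'} + K\omega^2.
\]
By \eqref{eq:Q}, $\E_s \df{Q} = \E_s \df{\Gamma} + \df{\D\varphi(Z_s) \E_s R}$. The second bound in \eqref{eq:taylor} and the conditional Cauchy--Schwarz inequality then give
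\[
\|\E_s \df{Q_{s,u}}\| \lesssim A\omega^{1+\beta'} + \omega \|\df{\delta Z_{s,u}}\| + (A+K)\omega^2 \lesssim A\omega^{1+\beta'} + K\omega^2.
\]
Taking differences in \eqref{eq:D}, we have
\[
\df{D^\varphi} = \df{Q} \delta\eta + \df{\delta\varphi'(Z)} \A + \tilde Q \df{\delta\eta} + \delta\varphi'(\tilde Z) \df{\A}.
\]
By Proposition~\ref{prop:apriori}, the last two terms have norm $\lesssim \epsilon\omega^2$ and conditional mean $\lesssim \epsilon\omega^3$. So, for $a \leq s < u < t \leq b$,
\begin{equation}\label{eq:Ddiff}
\|\df{D^\varphi_{s,u,t}}\| \lesssim A\omega_{s,t}^2 + K\omega_{s,t}^3, \qquad \|\E_s \df{D^\varphi_{s,u,t}}\| \lesssim A\omega_{s,t}^{2+\beta'} + K\omega_{s,t}^3.
\end{equation}
Take $\varphi = f$ and $\beta' = 1$. Lemma~\ref{lem:sew} with $r = 2$ and $q = 3$, together with \eqref{eq:R}, yields
\begin{equation}\label{eq:linear2}
\|\df{R_{a,b}}\| \leq C (A + K\omega_{a,b}) \omega_{a,b}^2, \qquad \|\df{\delta Z_{a,b}}\| \leq C (A+K) \omega_{a,b}.
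\end{equation}

\emph{Absorption.} Let $[a,b]$ be a $\rho$-block. Applied to subintervals of $[a,b)$, \eqref{eq:linear2} gives
\[
K \leq C(A + K\rho), \qquad A \leq \epsilon + \|\df{Z_a}\| + C(A+K)\rho.
\]
For small $\rho$, depending only on $C$, it follows that $A + K \lesssim \epsilon + \|\df{Z_a}\|$. By \eqref{eq:linear2} again, the same quantity bounds $\|\df{R_{s,t}}\|/\omega_{s,t}^2$ and $\|\df{\delta Z_{s,t}}\|/\omega_{s,t}$ on the closed block, up to a constant. As $\df{Z_0} = 0$, induction over the blocks gives $\|\df{\delta Z_{s,t}}\| \lesssim \epsilon\omega_{s,t}$ on $[0,T]$. The difference of the last term in \eqref{eq:join} is then $\lesssim \epsilon\omega^2$ by \eqref{eq:four}, so that $A(0,T) + K(0,T) \lesssim \epsilon$.

\emph{Riemann sums.} We have $\|\df{\Xi^\varphi_{s,t}}\| \lesssim \epsilon\omega$. If $\beta' > p-2$, then \eqref{eq:Ddiff} and Lemma~\ref{lem:sew} with $q = 2 + \beta'$ give $\|\df{S^\varphi_{\cP}}\| \lesssim \epsilon\omega$. This covers $f$, and also $H$ when $\beta > p-2$. In the remaining case, \eqref{eq:Ddiff} and Proposition~\ref{prop:apriori} give
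\[
\|\E_s \df{D^H_{s,u,t}}\| \lesssim (\epsilon\omega^2) \wedge \omega^3 \leq \epsilon^\alpha \omega^{3-\alpha},
\]
and we use the lemma with $q = 3 - \alpha > p$. The drift of $I$ contributes $\lesssim \epsilon \int_s^t \ell$. For uniqueness, take $\tbe = \be$ and let $\epsilon \to 0$.
\end{proof}

\subsection{Exponential moments}

\begin{proposition}\label{prop:exp}
For every $\theta > 0$ we have $\sup_{t \leq T} \E e^{\theta |I_t|} \lesssim 1$, with a constant depending also on $\theta$.
\end{proposition}

\begin{proof}
Let $U_0,\ldots,U_n$ be an adapted sequence with $|U_{k+1} - U_k| \leq K$ and $\E_k |U_n - U_k| \leq K$ for all $k$. We claim that the finite number
\[
m := \max_k \big\| \E_k \exp\big(|U_n - U_k|/(13K)\big) \big\|_{L^\infty}
\]
is at most $5$. Fix $k$, and let $k^*$ be the first later index with $|U_{k^*} - U_k| > 12K$. On $\{k^* \leq n\}$ we have $12K < |U_n - U_k| + |U_n - U_{k^*}|$, so this event has conditional probability at most $1/6$. On it we also have $|U_{k^*} - U_k| \leq 13K$. Conditioning at $k^*$ gives $m \leq e + em/6$, which proves the claim.

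Let $[a,b]$ be a $\rho$-block of $w_{\be} + \int \ell$ on $[0,t]$, and let $\cP$ be a partition of $[a,b]$. By Proposition~\ref{prop:apriori}, the partial sums of $S^H_{\cP}$, with the last summand left out, satisfy the above hypotheses with $K = C\rho$. The last summand is bounded by a constant. Choosing $\rho$ with $13 C\rho\theta \leq 1$, we get $\E_a \exp(\theta |S^H_{\cP}|) \lesssim 1$. By Fatou's lemma, and since the drift of $I$ is bounded, $\E_a \exp(\theta |\delta I_{a,b}|) \lesssim 1$. Now condition successively over the blocks.
\end{proof}

\section{Approximation by step paths}\label{sec:step}

If $\tau \colon [0,T] \to [0,T]$ is non-decreasing and right-continuous, then $\be \circ \tau := (\eta \circ \tau, \A \circ (\tau,\tau))$ is a rough path. Composition with $\tau$ increases neither norms nor distances. For a partition $\cP = \{t_i\}$ of $[0,T]$, let $\tau_{\cP}(t) = \max\{t_i : t_i \leq t\}$ and define the \emph{step path} $\be^{\cP} = \be \circ \tau_{\cP}$.

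If $\cP$ contains the endpoints of the $\rho$-blocks of $w_{\be} + \int \ell$, then by Chen's relation both levels of $\be - \be^{\cP}$ are uniformly $O(\rho)$. Fix $p' \in (p,3)$. Interpolating between this bound and the bound in $p$-variation gives
\begin{equation}\label{eq:approx}
\|\be - \be^{\cP}\|_{\var{p'}} \to 0 \qquad \text{as } \rho \to 0.
\end{equation}

The equation driven by $\be^{\cP}$ is solved by hand. On each $[t_{i-1},t_i)$, solve the Lipschitz It\^o equation obtained by dropping the rough integrals from \eqref{eq:rsde}. Then, with $\Phi = (f,H)$, set
\begin{equation}\label{eq:jump}
V_{t_i} = V_{t_i-} + \Phi(Z_{t_i-}) \delta\eta_{t_{i-1},t_i} + \Phi'(Z_{t_i-}) \A_{t_{i-1},t_i}.
\end{equation}
The Riemann sums converge boundedly to the sum of these jumps. Definition~\ref{def:sol} holds with $w_0(s,t)$ a multiple of $\int_s^t \ell + \#(\cP \cap (s,t])$.

\subsection{Existence}

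\begin{proposition}\label{prop:exist}
For every $\be \in \sV^p$, equation \eqref{eq:rsde} has a unique solution.
\end{proposition}

\begin{proof}
Take nested partitions $\cP_n$ such that $\cP_n$ contains the endpoints of the $\frac1n$-blocks, and let $Z^n$ be driven by $\be^n = \be^{\cP_n}$. By \eqref{eq:approx} and Proposition~\ref{prop:stab} for $p'$, the sequence $Z^n_t$ is Cauchy in $L^2$, uniformly in $t$. If $[a,b]$ is a $\frac1k$-block and $n \geq k$, Proposition~\ref{prop:apriori} gives $|Z^n_t - \E_t Z^n_{b-}| \lesssim 1/k$ on $[a,b)$. Doob's inequality on each of these blocks then shows that
\[
\limsup_{n,n' \to \infty} \big\| \sup_t |Z^n_t - Z^{n'}_t| \big\|_{L^2} \lesssim 1/k
\]
for every $k$. The limit $Z$ is thus adapted and c\`adl\`ag, and the It\^o integrals converge. By Proposition~\ref{prop:apriori} and Fatou's lemma, the bounds in Definition~\ref{def:sol} hold with $w_0$ a multiple of the control $\liminf_n w_{\be^n} + \int \ell$.

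Let $\varphi \in \{f,H\}$. By Proposition~\ref{prop:stab}, the sums $S^\varphi_{\cQ}$ for $(Z^n,\be^n)$ converge in $L^2$ to those for $(Z,\be)$, uniformly in the partition $\cQ$. For each $n$ they converge as $|\cQ| \to 0$. The two limits may therefore be exchanged, so the rough integrals exist and \eqref{eq:rsde} holds.
\end{proof}

\subsection{Time changes}

The next statement covers both Skorokhod time changes and the maps $\tau_{\cP}$ with $|\cP| \to 0$.

\begin{proposition}\label{prop:time}
Let $\tau_n \colon [0,T] \to [0,T]$ be non-decreasing and right-continuous, with $\tau_n(0) = 0$ and $\tau_n^{-1}(\{T\}) = \{T\}$. If $\tau_n$ tends uniformly to the identity, then $V^{\be \circ \tau_n}_T \to V^{\be}_T$ in $L^2$.
\end{proposition}

\begin{proof}
We have $\|\be \circ \tau_n - \be^{\cP} \circ \tau_n\|_{\var{p'}} \leq \|\be - \be^{\cP}\|_{\var{p'}}$ for all $n$. By \eqref{eq:approx} and Proposition~\ref{prop:stab}, we may therefore assume that $\be = \be^{\cP}$. For large $n$, $\be \circ \tau_n$ is then a step path with the same jumps, at the times $t_i^n = \min\{t : \tau_n(t) \geq t_i\}$. These tend to $t_i$, and the last one is $T$. Write $V^n = V^{\be \circ \tau_n}$.

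We show by induction on $i$ that $V^n_{t_i^n} \to V_{t_i}$ in $L^2$. On $[t_{i-1} \vee t_{i-1}^n, t_i \wedge t_i^n)$ both processes solve the same It\^o equation, so Gronwall's lemma bounds their distance by a multiple of its initial value. The leftover intervals at the two ends have vanishing length, and the It\^o terms over them tend to zero in $L^2$. Hence $V^n_{t_i^n-} \to V_{t_i-}$, and the map \eqref{eq:jump} is Lipschitz.
\end{proof}

\section{Robust stochastic filtering with jumps}\label{sec:filter}

\subsection{The model and its rough SDE}

The signal and observation of \cite{APT} satisfy
\begin{align*}
\d X_t &= b_1 \dd t + \sigma_0 \dd B_t + \sigma_1 \dd W_t + \int f_1 \, \tN_1(\d t,\d u) + \int f_2 \, \tN_2(\d t,\d u),\\
\d Y_t &= b_2 \dd t + \sigma_2 \dd W_t + \int f_3 \, \tN_2(\d t,\d u).
\end{align*}
The coefficients depend on $(t,X_{t-},Y_{t-})$, and the $f_i$ also on $u$, except that $\sigma_2$ and $f_3$ do not depend on $X$. Here $B$ and $W$ are independent Brownian motions, and the random measures $N_1$ and $N_2$ have compensators $\nu_1(\d u) \dd t$ and $\lambda(t,X_{t-},u) \nu_2(\d u) \dd t$. Put
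\[
h = \sigma_2^{-1} \Big( b_2 + \int f_3 (1-\lambda) \dd\nu_2 \Big), \qquad \tilde b_1 = b_1 - \sigma_1 h - \int f_2 (1-\lambda) \dd\nu_2.
\]

\begin{assumption}\label{ass:filter}
We have $\tilde b_1, \sigma_0 \in C^1_b$, $h \in C^2_b$ and $\sigma_1, \sigma_2 \in C^3_b$. Further,
\[
f_2 = h_2(t,x,y) g_2(t,u), \qquad f_3 = h_3(t,y) g_3(t,u), \qquad \log\lambda = \kappa(t,x) \gamma(t,u),
\]
where $h_2, h_3 \in C^3_b$, $\kappa \in C^2_b$, $g_2, g_3 \in L^2(\d t \otimes \nu_2)$, and $\gamma$ is bounded and in $L^1(\d t \otimes \nu_2)$. Finally, $f_1$ satisfies the conditions on $j$ in Assumption~\ref{ass:rsde}, with $z = (x,y)$ and $\nu = \nu_1$.
\end{assumption}

These conditions are implied by those of \cite[Theorem~5.14]{APT}. We take $Z = (t,X,Y)$, extending the smooth coefficients to $t \in \R$ within their classes. We set $\tN = \tN_1$ and
\begin{gather*}
\mu = \begin{pmatrix} 1 \\ \tilde b_1 \\ 0 \end{pmatrix}, \quad
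\sigma = \begin{pmatrix} 0 \\ \sigma_0 \\ 0 \end{pmatrix}, \quad
j = \begin{pmatrix} 0 \\ f_1 \\ 0 \end{pmatrix}, \quad
f = \begin{pmatrix} 0 & 0 & 0 & 0 \\ \sigma_1 & h_2 & 0 & 0 \\ \sigma_2 & 0 & h_3 & 0 \end{pmatrix},\\
H = (h^\top,0,0,\kappa), \qquad c = -\tfrac12 |h|^2 + \int (1 - \lambda + \log\lambda) \dd\nu_2.
\end{gather*}
Since $\kappa\gamma$ is bounded, $c(t,\cdot)$ and its Lipschitz constant are $\lesssim 1 + \int |\gamma(t,u)| \, \nu_2(\d u)$. So Assumption~\ref{ass:rsde} holds, with any $\beta \in [0,1]$ for which $h, \kappa \in C^{2+\beta}_b$; the value $\beta = 0$ is always allowed. Equation \eqref{eq:rsde} is now the rough SDE of \cite[Section~5.2]{APT}. For bounded measurable $F$ we define, as there,
\[
g^F_t(\be) = \E\big[ F(X^{\be}_t,Y^{\be}_t) \exp(I^{\be}_t) \big], \qquad \Theta^F_t(\be) = \frac{g^F_t(\be)}{g^1_t(\be)}.
\]

\subsection{Robustness}

The Skorokhod distance on $[0,t]$ is
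\[
\sigma_{p,[0,t]}(\be,\tbe) = \inf_\tau \big\{ \|\tau - \mathrm{id}\|_\infty \vee \|\be \circ \tau - \tbe\|_{\var{p},[0,t]} \big\},
\]
where $\tau$ runs over the increasing bijections of $[0,t]$.

\begin{theorem}\label{thm:main}
Let $p \in [2,3)$ and $F \in C^1_b$, and suppose that Assumption~\ref{ass:filter} holds. Let $\alpha = 1$ if $h, \kappa \in C^{2+\beta}_b$ for some $\beta > p-2$, for instance if $h, \kappa \in C^3_b$, and let $\alpha \in (0,3-p)$ otherwise. Let $\Psi$ be either $g^F$ or $\Theta^F$. Then $\Psi(\be)$ is c\`adl\`ag and of finite $p$-variation for every $\be \in \sV^p$. Moreover, for every $L > 0$ there is a constant $C$ such that the following hold for rough paths of norm at most $L$.
\begin{itemize}
\item[(i)] $\sup_{t \leq T} |\Psi_t(\be) - \Psi_t(\tbe)| \leq C \|\be - \tbe\|_{\var{p}}^\alpha$.
\item[(ii)] If $F \in C^2_b$, then $\|\delta\Psi(\be) - \delta\Psi(\tbe)\|_{\var{p}} \leq C \|\be - \tbe\|_{\var{p}}^\alpha$.
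\end{itemize}
Finally,
\begin{itemize}
\item[(iii)] for each $t \in (0,T]$, the map $\Psi_t$ is continuous on $\sV^p$ with respect to $\sigma_{p,[0,t]}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\epsilon$ and $w$ be as in Proposition~\ref{prop:stab}, and fix $s < t$. On the convex set $\{|i| \leq K\}$, the function $(x,y,i) \mapsto F(x,y) e^i$ has Lipschitz constant $\lesssim e^K$, and so does its derivative if $F \in C^2_b$. Take $K = |I_s| + |I_t| + |\tilde I_s| + |\tilde I_t|$. Then $\|e^K\|_{L^2} \lesssim 1$ by Proposition~\ref{prop:exp}. The Cauchy--Schwarz inequality and Propositions~\ref{prop:apriori} and \ref{prop:stab} give
\begin{equation}\label{eq:g}
|\delta g^F_{s,t}| \lesssim \|\delta V_{s,t}\|_{L^2} \lesssim \omega_{s,t}, \qquad |\df{g^F_t}| \lesssim \|\df{V_t}\|_{L^2} \lesssim \epsilon^\alpha.
\end{equation}
If $F \in C^2_b$, then \eqref{eq:four} and \eqref{eq:product} also give
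\begin{equation}\label{eq:g2}
|\df{\delta g^F_{s,t}}| \lesssim \|\df{\delta V_{s,t}}\|_{L^2} + \|\df{V_s}\|_{L^2} \|\delta V_{s,t}\|_{\infty,s} \lesssim \epsilon^\alpha \omega_{s,t}.
\end{equation}
By Jensen's inequality, $g^1_t \geq 1/\E e^{-I_t} \gtrsim 1$. The pair $(g^F_t,g^1_t)$ thus stays in a compact set on which division agrees with a function in $C^2_b$. By \eqref{eq:four}, the final bounds in \eqref{eq:g} and \eqref{eq:g2} hold for $\Theta^F$ too.

Since $\omega^p$ is a control with $\omega_{s,s+} = 0$, the first bound in \eqref{eq:g} shows that $\Psi(\be)$ is right-continuous and of finite $p$-variation, and hence c\`adl\`ag. Letting $\epsilon$ decrease to $\|\be - \tbe\|_{\var{p}}$, the other two bounds give (i) and (ii).

For (iii) we may take $t = T$. If $\sigma_{p,[0,T]}(\be^n,\be) \to 0$, there are increasing bijections $\tau_n$, tending uniformly to the identity, with $\|\be^n - \be \circ \tau_n\|_{\var{p}} \to 0$. Then $\Psi_T(\be^n) - \Psi_T(\be \circ \tau_n) \to 0$ by (i). Moreover $\Psi_T(\be \circ \tau_n) \to \Psi_T(\be)$, by Proposition~\ref{prop:time} and the bound $|\df{g^F_T}| \lesssim \|\df{V_T}\|_{L^2}$.
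\end{proof}

\subsection{Consistency}

It remains to check that $\Theta^F$ represents the filter $\pi_t(F) = \E[F(X_t,Y_t) \mid \cF^Y_t]$. We start from the classical reference measure formulation (see \cite[Ch.~3]{BC}, and \cite{Qiao} for jumps), which is valid under the standing assumptions of \cite[Section~5.1]{APT}. There is an equivalent measure $\widetilde{\P}$ under which $B$, $\tW = W + \int h \dd t$, $N_1$ and $N_2$ are independent Brownian motions and Poisson random measures for the filtration $(\cF_t)$, with $N_2$ of intensity $\nu_2(\d u) \dd t$. Put
\[
G_t = \bigg( \tW_t, \ \int_0^t \!\! \int (g_2,g_3,\gamma)(r,u) \, \big(N_2(\d r,\d u) - \nu_2(\d u) \dd r\big) \bigg).
\]
If $I$ is the log-likelihood, then $V = (Z,I)$ solves \eqref{eq:rsde} with the It\^o differential $\d G$ in place of $\d\be$, and the Kallianpur--Striebel formula reads
\[
\pi_t(F) = \tE[F(X_t,Y_t) e^{I_t} \mid \cF^Y_t] \big/ \tE[e^{I_t} \mid \cF^Y_t].
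\]
As in \cite[Assumption~5.10]{APT}, we suppose that $\cF^Y_t$ is the completed $\sigma$-algebra generated by $Y_0$ and by $\tW$ and $N_2$ up to time $t$. The It\^o lift $\bG = (G,\G)$ is given by $\G_{s,t} = \int_s^t \delta G_{s,r-} \otimes \d G_r$. Like that of any c\`adl\`ag semimartingale, it lies almost surely in $\sV^p$ for $p \in (2,3)$; see \cite{CF,FZ}. If $Y_0$ is random, $g^F$ and $\Theta^F$ are formed with the conditional law of $Z_0$ given $Y_0$ as initial law. This does not affect the constants in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:cons}
In this setting, let $p \in (2,3)$ and let Assumption~\ref{ass:filter} hold. For every bounded measurable $F$ and every $t \in [0,T]$, almost surely,
\[
g^F_t(\bG) = \tE[F(X_t,Y_t) e^{I_t} \mid \cF^Y_t] \qquad \text{and} \qquad \Theta^F_t(\bG) = \pi_t(F).
\]
In particular, $g^F(\bG)$ and $\Theta^F(\bG)$ are adapted to $(\cF^Y_t)$.
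\end{proposition}

\begin{proof}
We may take $t = T$. It suffices to show that the conditional law of $V_T$ given $\cF^Y_T$ is the law of $V^{\be}_T$, evaluated at $\be = \bG$. Let $\cP = \{t_i\}$ run through a sequence of deterministic partitions with vanishing mesh, and define $V^{\cP}$ by the recursion \eqref{eq:jump} with $\bG$ in place of $\be$.

Between the times $t_i$, the process $V^{\cP}$ is driven only by $(B,N_1)$, which is independent of $Z_0$ and $\cF^Y_T$ jointly. At these times it is transformed by a continuous function of $\cF^Y_T$-measurable increments. By the Markov property, the conditional law of $V^{\cP}_T$ is the law of $V^{\be^{\cP}}_T$ at $\be = \bG$. By Proposition~\ref{prop:time} with $\tau_n = \tau_{\cP}$, these laws almost surely converge weakly to the law of $V^{\be}_T$ at $\be = \bG$. Testing against a countable determining family of bounded Lipschitz functions, we need only prove that $V^{\cP}_T \to V_T$ in $L^2(\widetilde{\P})$.

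Enlarge $\ell$ so that $\tE |\delta G_{s,t}|^2 \leq \int_s^t \ell$, and put $\ell_i = \int_{t_{i-1}}^{t_i} \ell$. The jump of $V^{\cP}$ at $t_i$ is $\Phi(Z^{\cP}_{t_{i-1}}) \delta G_{t_{i-1},t_i} + \xi_i$, where
\[
\xi_i = \big( \Phi(Z^{\cP}_{t_i-}) - \Phi(Z^{\cP}_{t_{i-1}}) \big) \delta G_{t_{i-1},t_i} + \Phi'(Z^{\cP}_{t_i-}) \G_{t_{i-1},t_i}.
\]
The two increments of $\bG$ are centred, are independent of $\cF_{t_{i-1}} \vee \sigma(Z^{\cP}_{t_i-})$, and have second moments at most $\ell_i$ and $\ell_i^2$. Also $\tE |Z^{\cP}_r - Z^{\cP}_{t_{i-1}}|^2 \lesssim \ell_i$ for $r \in [t_{i-1},t_i)$. So the $\xi_i$ are martingale differences with $\tE |\xi_i|^2 \lesssim \ell_i^2$. It follows that the sum of the jumps \eqref{eq:jump} up to any time $t$ differs from $\int_0^t \Phi(Z^{\cP}_{r-}) \dd G_r$ by $O(\max_i \ell_i)$ in mean square. It\^o's isometry now gives
\[
\tE |V^{\cP}_t - V_t|^2 \lesssim \max_i \ell_i + \int_0^t \ell(r) \, \tE |V^{\cP}_r - V_r|^2 \dd r.
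\]
As $\max_i \ell_i \to 0$, Gronwall's lemma completes the proof.
\end{proof}

\appendix

\section{Failure of Lipschitz continuity}\label{app}

The following examples explain the exponent $\alpha$ in Theorem~\ref{thm:main}, and are not used in its proof. In both, $Y_0 = 0$, $\sigma_2$ is the identity, $\lambda = 1$, and all other coefficients vanish except $b_2 = h$. The signal is constant and uniform on $\{0,1\}$. We take $h(x,y) = \chi(x) h_0(y)$ and $F = \chi$, where $\chi \in C^3_b$, $\chi(0) = 0$ and $\chi(1) = 1$. Only the components of $\be$ corresponding to $\tW$ matter, and $Y_t = \delta\eta_{0,t}$. Writing
\[
J(\be) = \int_0^T h_0(Y_t)^\top \d\be_t - \frac12 \int_0^T |h_0(Y_t)|^2 \dd t,
\]
we have $g^F_T = e^J/2$ and $\Theta^F_T = e^J/(1+e^J)$. Since $J$ is bounded on bounded sets, it is enough to show that $J$ is not Lipschitz on some bounded set.

\begin{example}[$p > 2$]
Let $0 \leq \beta < p-2$, and let $h_0 \in C^{2+\beta}_b(\R)$ equal $(y_+)^{2+\beta}$ for $|y| \leq 1$. Fix $q \in (2+\beta,p)$. For small $r > 0$, let $n = \lfloor r^{-q} \rfloor$. For $a \in \{0,-r\}$, let $\be^a$ be the step path whose jumps $(\Delta\eta,\Delta\A)$ are first $(a,0)$, and then $n$ repetitions of the cycle
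\[
(r,0), \quad (-r,r^2),
\]
at times not depending on $a$. By Chen's relation, a complete cycle has zero increment on both levels. All increments are therefore $O(r)$ on the first level and $O(r^2)$ on the second. As $n r^p \to 0$, both paths tend to zero in $\sV^p$ as $r \to 0$. Their increments differ only on intervals containing the first jump, so $\|\be^0 - \be^{-r}\|_{\var{p}} \lesssim r$.

For $a = -r$ we have $Y \leq 0$, and so $J = 0$. For $a = 0$, each cycle contributes $-r h_0(r) + r^2 \D h_0(r) = (1+\beta) r^{3+\beta}$ by \eqref{eq:jump}. Hence
\[
J(\be^0) - J(\be^{-r}) = (1+\beta) n r^{3+\beta} + O(r^4) \asymp r^{3+\beta-q}.
\]
Since $3 + \beta - q < 1$, Lipschitz continuity fails in every neighbourhood of zero. Taking $\beta = 0$ and $q$ close to $p$ also rules out every H\"older exponent above $3-p$ for $h \in C^2_b$.
\end{example}

\begin{example}[$p = 2$]
We construct below a Lipschitz function $\phi$, and uniformly bounded smooth paths $\zeta_k \colon [0,1] \to \R^2$ with $\zeta_k^2(0) = 0$, whose canonical lifts satisfy
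\begin{equation}\label{eq:holder}
|\delta\zeta_{s,t}|^2 + |\A_{s,t}| \leq C |t-s|
\end{equation}
uniformly in $k$, while $\int_0^1 \phi(\zeta_k^1) \dd\zeta_k^2 \to \infty$. Given these, take $h_0(y) = (0,\psi(y^1))$, where $\psi \in C^2_b$ is a primitive of $\phi$ on a large interval. Let $T = 2$, and let the driver stay at zero until time $1$, jump to $\zeta_k(0) + (\epsilon,0)$ with no jump on the second level, and then follow the increments of $\zeta_k$. For $|\epsilon| \leq 1$ these drivers are bounded in $\sV^2$ and Lipschitz in $\epsilon$, uniformly in $k$. However, $\partial_\epsilon J|_{\epsilon=0} = \int_0^1 \phi(\zeta_k^1) \dd\zeta_k^2 + O(1) \to \infty$.

The construction iterates the familiar creation of area by small, fast loops. Start from $\zeta_0(t) = (t,0)$ and $\phi_0 = 0$. Given $\zeta = \zeta_{k-1}$ and $u = \D\phi_{k-1}$ with $|u| \leq 1$, set $\phi_k(0) = 0$ and
\[
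\D\phi_k(y) = u(y) + \frac{1 - u(y)^2}{k+1} \sin(my), \qquad \zeta_k(t) = \zeta(t) + \frac{(\cos nt, \, \varsigma_t \sin nt)}{\sqrt n}, \qquad \varsigma_t = \sin(m\zeta^1_t).
\]
Then $|\D\phi_k| \leq 1$. We let first $n \to \infty$ and then $m \to \infty$. Since $\zeta^1$ is analytic and not constant, its occupation measure has a density, so the Riemann--Lebesgue lemma applies in $m$. In particular, $\int_s^t \varsigma_r \dd r \to 0$ uniformly in $s$ and $t$. Also $\phi_k \to \phi_{k-1}$ locally uniformly.

Put $a_k = \int_0^1 \phi_k(\zeta_k^1) \dd\zeta_k^2$ and $e_k = \int_0^1 \D\phi_k(\zeta_k^1)^2 \dd t$. As $n \to \infty$, a Taylor expansion gives
\[
a_k \to \int_0^1 \phi_k(\zeta^1) \dd\zeta^2 + \frac12 \int_0^1 \D\phi_k(\zeta^1) \varsigma \dd t.
\]
In the iterated limit, therefore,
\[
a_k \to a_{k-1} + \frac{1 - e_{k-1}}{4(k+1)}, \qquad \lim e_k \leq e_{k-1} + \frac{1}{2(k+1)^2}.
\]
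As $\sum_{k \geq 1} (k+1)^{-2} < 1$, we can keep $e_k \leq \frac12$ and $a_k \geq a_{k-1} + \frac{1}{10(k+1)}$, so that $a_k \to \infty$.

We now check \eqref{eq:holder}. For large $n$, the perturbation $\zeta_k - \zeta$ is at most $2n^{-1/2}$ and its derivative at most $3n^{1/2}$, so its lift satisfies \eqref{eq:holder} with an absolute constant. Its cross integrals with $\zeta$ are $O(n^{-1/2}|t-s|)$, by integration by parts. Since $\zeta$ is smooth, it satisfies \eqref{eq:holder} with constant $1$ for $|t-s| \leq \rho$, where $\rho > 0$ does not depend on $m$ or $n$. On such intervals $\zeta_k$ thus satisfies \eqref{eq:holder} with an absolute constant. As $n \to \infty$, the second level of the perturbation tends uniformly to a fixed matrix times $\int_s^t \varsigma_r \dd r$. On longer intervals we can therefore make the constant grow by at most $2^{-k}$.

Finally, take $m$ and $n$ so large at each step that the $\zeta_k$ stay bounded, that $\phi_k$ converges locally uniformly to a function $\phi$, and that $|\int_0^1 (\phi - \phi_k)(\zeta_k^1) \dd\zeta_k^2| \leq 1$ for all $k$.
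\end{example}

\begin{thebibliography}{99}
\small

\bibitem{AP} A.~L. Allan and J.~Pieper. Rough stochastic analysis with jumps. \emph{Electron. J. Probab.}, 31(77):1--62, 2026.

\bibitem{APT} A.~L. Allan, J.~Pieper and J.~Teichmann. Rough SDEs and robust filtering for jump-diffusions. Preprint arXiv:2507.05930, 2025.

\bibitem{BC} A.~Bain and D.~Crisan. \emph{Fundamentals of Stochastic Filtering}. Springer, 2009.

\bibitem{BFLZ} F.~Bugini, P.~K. Friz, K.~L\^e and H.~Zhang. Rough stochastic filtering. Preprint arXiv:2509.11825, 2025.

\bibitem{CGZ} F.~Caravenna, M.~Gubinelli and L.~Zambotti. \emph{Ten Lectures on Rough Paths}. Lecture notes.

\bibitem{CF} I.~Chevyrev and P.~K. Friz. Canonical RDEs and general semimartingales as rough paths. \emph{Ann. Probab.}, 47(1):420--463, 2019.

\bibitem{Clark} J.~M.~C. Clark. The design of robust approximations to the stochastic differential equations of nonlinear filtering. In \emph{Communication Systems and Random Process Theory}, pages 721--734, 1978.

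\bibitem{CDFO} D.~Crisan, J.~Diehl, P.~K. Friz and H.~Oberhauser. Robust filtering: correlated noise and multidimensional observation. \emph{Ann. Appl. Probab.}, 23(5):2139--2160, 2013.

\bibitem{DFP} J.~R. Dause, P.~K. Friz and J.~Pieper. Bridging rough stochastic differential equations and rough semimartingales. Preprint arXiv:2610.41664, 2026.

\bibitem{Davie} A.~M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express}, 2008.

\bibitem{DOR} J.~Diehl, H.~Oberhauser and S.~Riedel. A L\'evy area between Brownian motion and rough paths with applications to robust nonlinear filtering and rough partial differential equations. \emph{Stochastic Process. Appl.}, 125(1):161--181, 2015.

\bibitem{FHL} P.~K. Friz, A.~Hocquet and K.~L\^e. Rough stochastic differential equations. Preprint arXiv:2106.10340, 2021.

\bibitem{FLZ} P.~K. Friz, K.~L\^e and H.~Zhang. Randomisation of rough stochastic differential equations. Preprint arXiv:2503.06622, 2025.

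\bibitem{FZ} P.~K. Friz and H.~Zhang. Differential equations driven by rough paths with jumps. \emph{J. Differential Equations}, 264:6226--6301, 2018.

\bibitem{FZK} P.~K. Friz and P.~Zorin-Kranich. Rough semimartingales and $p$-variation estimates for martingale transforms. \emph{Ann. Probab.}, 51(2):397--441, 2023.

\bibitem{Garsia} A.~M. Garsia. \emph{Martingale Inequalities: Seminar Notes on Recent Progress}. Benjamin, 1973.

\bibitem{Le} K.~L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.}, 25, 2020.

\bibitem{LeJN} K.~L\^e. Quantitative John--Nirenberg inequality for stochastic processes of bounded mean oscillation. Preprint arXiv:2210.15736, 2022.

\bibitem{LT} J.~Liang and S.~Tang. Multidimensional backward stochastic differential equations with rough drifts. Preprint arXiv:2301.12434, 2023.

\bibitem{Lyons} T.~J. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana}, 14:215--310, 1998.

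\bibitem{Qiao} H.~Qiao. Nonlinear filtering of stochastic differential equations with correlated L\'evy noises. \emph{Stochastics}, 93(8):1156--1185, 2021.

\bibitem{SGH} S.~Srinivasan, V.~Gupta and H.~Honnappa. Robust filtering of L\'evy-driven stochastic models. Preprint arXiv:2602.14310, 2026.

\bibitem{Yaskov} P.~Yaskov. Extensions of the sewing lemma with applications. \emph{Stochastic Process. Appl.}, 128, 2018.

\end{thebibliography}

\end{document}
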